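\documentclass[reprint]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}{\par\noindent\emph{Proof.} }{\hfill$\square$\par\medskip}
\newcommand\vq{\bm q}
\newcommand\vp{\bm p}
\newcommand\vd{\bm d}
\newcommand\vv{\bm v}
\newcommand\vz{\bm z}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\J{\mathcal J}
\newcommand\rmi{\mathrm i}
\newcommand\rmd{\mathrm d}
\newcommand\tr{\operatorname{Tr}}
\newcommand\ord{\operatorname{ord}}

\begin{document}

\title{Destructive relativity from two monodromy matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Przybylska, Szumi\'nski and Maciejewski found that if a relativistic particle in a homogeneous potential of integer degree $k\neq0$ is Liouville integrable, then the non-trivial eigenvalues of the scaled Hessian at a Darboux point belong to certain sparse sets of integers. We give a short proof of their theorem. It uses the Morales--Ramis theorem, two residues and $2\times2$ linear algebra. It needs neither the Kovacic algorithm, nor Kimura's theorem, nor the non-relativistic limit. It also gives more: for $|k|\neq2$ the only admissible eigenvalues are $0$ and $1$. As a consequence, a generic homogeneous polynomial potential of degree $k\geq3$ in the plane is not integrable in the relativistic model, as those authors conjectured.
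\end{abstract}

\maketitle

\begin{quotation}
Small deviations from a straight-line motion in a homogeneous potential obey a linear system with four singular points. We follow its solutions around the two turning points at high energy. Unless the Hessian eigenvalue is $0$ or $1$, the trace of the resulting matrix changes with the energy. In an integrable system this can happen only for potentials of degree $\pm2$.
\end{quotation}

\section{Introduction}
\label{sec:intro}

Replacing the Newtonian kinetic energy by the relativistic one can make a regular system chaotic. This happens already for the anisotropic harmonic oscillator~\cite{Vieira}. It is therefore natural to ask which potentials remain integrable. In units with $m=c=1$, the motion is governed by the Hamiltonian
\begin{equation}
\label{eq:ham}
H=u+V(\vq),\qquad u^2=1+\vp\cdot\vp,
\end{equation}
where $\vq,\vp\in\C^n$ and the dot denotes the standard bilinear product. Hamilton's equations are
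\begin{equation}
\label{eq:eqham}
\dot\vq=\vp/u,\qquad \dot\vp=-V'(\vq).
\end{equation}

For Newtonian systems with homogeneous potentials, integrability restricts the eigenvalues of the Hessian at special points. The first such restrictions are due to Yoshida~\cite{Yoshida}, who used Ziglin's theory~\cite{Ziglin}. They were sharpened by Morales-Ruiz and Ramis~\cite{MRnote}. The relativistic counterpart was obtained by Przybylska, Szumi\'nski and Maciejewski~\cite{PSM}.

The proof in~\cite{PSM}, the only one known to us, is published as an outline. It produces three lists of eigenvalues: one from the Kovacic algorithm~\cite{Kovacic} at a generic energy, one from Kimura's theorem~\cite{Kimura} at a special energy, and one from the table of~\cite{MRnote} in the non-relativistic limit. The lists are then intersected case by case.

The aim of this paper is to replace all of this by one first-order computation. We take the particular solutions from~\cite{PSM}. The observation that a non-resonant monodromy matrix forces the others to preserve or exchange its eigenlines is Ziglin's~\cite{Ziglin}. Varying the energy to obtain such a matrix is also a known device, used for example by Ito~\cite{Ito}. What we add is the form~\eqref{eq:var} of the variational equations and the trace formula~\eqref{eq:trace} that can be read off from it.

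Section~\ref{sec:main} states the results. Section~\ref{sec:proof} contains the proof for Darboux points with $\vd\cdot\vd\neq0$, which are the only ones treated by the argument of~\cite{PSM}. Applications and comments follow in Sections~\ref{sec:appl} and~\ref{sec:rem}. The statement in~\cite{PSM} does not exclude complex points with $\vd\cdot\vd=0$, so we settle this additional case in the Appendix. Section~\ref{sec:proof} does not depend on it.

\section{Main results}
\label{sec:main}

Let $V\in\C(\vq)$ be homogeneous of degree $k\in\Z\setminus\{0\}$. A \emph{Darboux point} is a vector $\vd\neq0$, at which $V$ is regular, such that
\[
V'(\vd)=\gamma\vd,\qquad \gamma\neq0 .
\]
By Euler's identity, $\vd$ is an eigenvector of $\gamma^{-1}V''(\vd)$ with eigenvalue $k-1$. The other $n-1$ eigenvalues, counted with multiplicity, are called \emph{non-trivial}.

We call the system \emph{integrable} if it has $n$ functionally independent commuting first integrals that are rational in $(\vq,\vp,u)$. As in~\cite{Combot,PSM}, the phase space is the variety $u^2=1+\vp\cdot\vp$ with the set $u=0$ and the poles of $V$ removed. It is a complex symplectic manifold on which $H$ is holomorphic, so the following theorem applies~\cite{MR}.

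\begin{theorem}[Morales-Ruiz, Ramis]
\label{thm:MR}
Suppose that a holomorphic Hamiltonian system with $n$ degrees of freedom has $n$ functionally independent commuting meromorphic first integrals in a neighbourhood of a non-equilibrium phase curve. Then the differential Galois group of the variational equations along this curve has an Abelian identity component.
\end{theorem}

The identity component has finite index, and the Galois group contains the monodromy group. Hence the monodromy group is \emph{virtually Abelian}, that is, it has an Abelian subgroup of finite index. This is all that we use.

Following~\cite{PSM}, let $\J_\pm$ be the set of integer values taken, for $j\in\Z$, by
\begin{multline*}
f_\pm(k,j)=3kj(2j+1)\\
+\tfrac12\Bigl[1\pm(4j+1)\sqrt{4k^2j(2j+1)+1}\Bigr].
\end{multline*}
Let $\J_2=\{j(j+1)/2 \mid j\in\Z\}$, and let $\J_1$ be the set of perfect squares in $\J_2$. Put $\J_{-k}=\{1-s\mid s\in\J_k\}$ for $k=1,2$. The main theorem of~\cite{PSM} is the following.

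\begin{theorem}[Przybylska, Szumi\'nski, Maciejewski]
\label{thm:PSM}
If system~\eqref{eq:ham} is integrable, then every non-trivial eigenvalue at a Darboux point belongs to $\J_+\cup\J_-$ when $|k|>2$, and to $\J_k\cup\J_+\cup\J_-$ when $|k|\leq2$.
\end{theorem}

Since $f_-(k,0)=0$ and $f_+(k,0)=1$, it is contained in the result that we prove.

\begin{theorem}
\label{thm:main}
If system~\eqref{eq:ham} is integrable, then for every non-trivial eigenvalue $\lambda$ at a Darboux point, either
\begin{itemize}
\item $\lambda\in\{0,1\}$, or
\item $|k|=2$ and $\lambda\in\J_k$.
\end{itemize}
\end{theorem}

\section{Proof}
\label{sec:proof}

In this section $\vd\cdot\vd\neq0$. Rescaling $\vd$ does not change $\gamma^{-1}V''(\vd)$, so we take $\vd\cdot\vd=1$. The Hessian is symmetric, so it preserves the complement $\vd^\perp$ of $\C\vd$. Hence a non-trivial eigenvalue $\lambda$ has an eigenvector $\vv\in\vd^\perp$. The Hessian need not be diagonalizable.

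\subsection{Particular solutions and variational equations}

The plane $\vq=\varphi\vd$, $\vp=\psi\vd$ is invariant. On it, $\dot\varphi=\psi/u$ and $\dot\psi=-\gamma\varphi^{k-1}$. For real $E>2$, let $\Gamma_E$ be a phase curve on the level $H=E$ of this plane. Along it,
\begin{equation}
\label{eq:curve}
\psi^2=u^2-1,\quad \frac{\gamma}{k}\varphi^k=E-u,\quad
\dot u=k(u-E)\frac{\psi}{u\varphi}.
\end{equation}
The variations $\delta\vq=\eta\vv$, $\delta\vp=\xi\vv$ form a subsystem of the variational equations:
\[
\dot\eta=\xi/u,\qquad
\dot\xi=-\lambda\gamma\varphi^{k-2}\eta=\lambda\dot\psi\,\eta/\varphi .
\]
We replace $\xi$ by
\[
\omega=\varphi\xi-\lambda\psi\eta ,
\]
which satisfies $\dot\omega=(1-\lambda)\psi\xi/u$. Dividing by $\dot u$ and substituting $\varphi\xi=\omega+\lambda\psi\eta$, we get
\begin{equation}
\label{eq:var}
\frac{\rmd}{\rmd u}\begin{bmatrix}\eta\\ \omega\end{bmatrix}
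=\frac1{k(u-E)}
\begin{bmatrix}\lambda&1/\psi\\ \lambda(1-\lambda)\psi&1-\lambda\end{bmatrix}
\begin{bmatrix}\eta\\ \omega\end{bmatrix}.
\end{equation}
For $Y=(\eta,\omega/\psi)^{\mathsf T}$ this becomes the Fuchsian system
\begin{equation}
\label{eq:fuchs}
\frac{\rmd Y}{\rmd u}=\left(\frac{A}{u-E}-\frac{uP}{u^2-1}\right)Y,
\end{equation}
where
\[
A=\frac1k\begin{bmatrix}\lambda&1\\ \lambda(1-\lambda)&1-\lambda\end{bmatrix},
\qquad
P=\begin{bmatrix}0&0\\0&1\end{bmatrix}.
\]

Let $G_E$ be the monodromy group of~\eqref{eq:fuchs}. By~\eqref{eq:curve}, $\Gamma_E$ is a finite unbranched covering of the $u$-plane away from $0$, $\pm1$ and $E$. The changes of variables above are single-valued on $\Gamma_E$. So the loops that lift to closed loops on $\Gamma_E$ give a subgroup of finite index in $G_E$, and this subgroup is a homomorphic image of the monodromy group of the variational equations. By Theorem~\ref{thm:MR}, \emph{if the system is integrable, then $G_E$ is virtually Abelian for every $E>2$.}

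\subsection{Two monodromy matrices}

Take $u=2$ as the base point and orient all loops counterclockwise. Let $T\in G_E$ correspond to the circle $|u|=2$. Let $S\in G_E$ correspond to a simple loop around $u=E$, reached along the real axis. Then $ST$ is conjugate to the monodromy along a large circle.

The eigenvalues of a local monodromy matrix are determined by the residue. The matrix $A$ has eigenvalues $0$ and $1/k$. The eigenvalues $a_\pm$ of $A-P$ are the roots of
\begin{equation}
\label{eq:roots}
ka^2+(k-1)a-\lambda=0 .
\end{equation}
Thus $S$ has eigenvalues $1$ and $e^{2\pi\rmi/k}$, and $ST$ has eigenvalues $e^{2\pi\rmi a_\pm}$. None of these depends on $E$. The matrix $T$ behaves differently.

\begin{proposition}
\label{prop:trace}
We have $\det T=1$ and, as $E\to\infty$,
\begin{equation}
\label{eq:trace}
\tr T=2-\frac{2\pi^2\lambda(\lambda-1)}{k^2E^2}+O(E^{-3}).
\end{equation}
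\end{proposition}

\begin{pf}
The branch $\psi=u-\frac1{2u}+\cdots$ is single-valued for $|u|>1$, so up to conjugation we may compute $T$ from~\eqref{eq:var}. The coefficient matrix of~\eqref{eq:var} has trace $1/(k(u-E))$, which is holomorphic for $|u|\leq2$. Hence $\det T=1$.

On the circle the coefficient matrix is $O(1/E)$. Therefore $T-I$ equals its integral over the circle, up to $O(E^{-2})$. Since
\[
\oint\frac{\rmd u}{\psi}=2\pi\rmi,\qquad \oint\psi\,\rmd u=-\pi\rmi,
\]
we obtain
\[
T-I=-\frac{\pi\rmi}{kE}
\begin{bmatrix}0&2\\ \lambda(\lambda-1)&0\end{bmatrix}+O(E^{-2}).
\]
Now take determinants and use $\det(T-I)=2-\tr T$.
\end{pf}

\subsection{Final steps}

Suppose that the system is integrable and $\lambda\notin\{0,1\}$. By Proposition~\ref{prop:trace}, $\tr T$ is a non-constant continuous function of $E$, so it takes uncountably many values. We can therefore fix $E$ so that no eigenvalue of $T$ is
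\begin{enumerate}
\item[(i)] a root of unity, or
\item[(ii)] an eigenvalue of $ST$ divided by an eigenvalue of $S$.
\end{enumerate}

Since $G_E$ is virtually Abelian, $T^m$ commutes with $ST^mS^{-1}$ for some $m\geq1$. By (i) and $\det T=1$, both matrices have distinct eigenvalues, so they have the same eigenlines. This means that $S$ permutes the two eigenlines of $T$. By (ii), it cannot fix them. Hence $S$ exchanges them, and so does $ST$. Consequently,
\[
\tr S=\tr ST=0 .
\]

The first equation reads $e^{2\pi\rmi/k}=-1$, so $k=\pm2$. The second reads $a_+-a_-\in\frac12+\Z$. By~\eqref{eq:roots}, it gives
\[
(k-1)^2+4k\lambda=(2j+1)^2,\qquad j\in\Z .
\]
Thus $\lambda=j(j+1)/2$ for $k=2$, and $\lambda=1-j(j+1)/2$ for $k=-2$. This proves Theorem~\ref{thm:main} for $\vd\cdot\vd\neq0$.\hfill$\square$

\section{Applications}
\label{sec:appl}

Let $n=2$ and $k\geq3$. The potential $V=q_1^k+\alpha q_2^k$ with $\alpha\neq0$ has a Darboux point with $d_1d_2\neq0$, and there $\lambda=k-1$. By Theorem~\ref{thm:main}, it is not integrable. This includes the degree $k=10$, which passes the test of Theorem~\ref{thm:PSM} and required a separate computation in~\cite{PSM}.

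A generic homogeneous polynomial of degree $k$ has $k$ non-proportional Darboux points. Their non-trivial eigenvalues differ from $1$ and satisfy~\cite{MP}
\[
\sum_{i=1}^k\frac1{\lambda_i-1}=-1 .
\]
Integrability would force all $\lambda_i$ to vanish, and the sum would then equal $-k$. So a generic potential of this class is not integrable in the relativistic model, as conjectured in~\cite{PSM}.

\section{Remarks and comments}
\label{sec:rem}

Both values in the first item of Theorem~\ref{thm:main} occur. The integrable potential $q_1^k$ has $\lambda=0$. For even $k$, the integrable potential $(q_1^2+q_2^2)^{k/2}$ has $\lambda=1$.

The second item cannot be removed by further study of~\eqref{eq:fuchs}. If $|k|=2$ and $\lambda\in\J_k$, then the monodromy matrices at $1$, $-1$, $E$ and $\infty$ are four involutions with product $I$. Such a group has an Abelian subgroup of index at most two, so $G_E$ is virtually Abelian for every $E>2$. Excluding these eigenvalues would require other information, such as higher variational equations.

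\appendix

\section{Isotropic Darboux points}

Here we complete the proof of Theorem~\ref{thm:main} in the case not treated in~\cite{PSM}.

\begin{proposition}
\label{prop:iso}
If system~\eqref{eq:ham} is integrable and has a Darboux point with $\vd\cdot\vd=0$, then $k\in\{1,2\}$ and the conclusion of Theorem~\ref{thm:main} holds at $\vd$.
\end{proposition}

\subsection{Reduction to a model potential}

Give integer weights to a set of independent variables. For a rational function $g$, let $g^\circ$ be its leading term, that is, its term of lowest weight, and let $\ord g$ be this weight. We need Ziglin's lemma~\cite{Ziglin,Audin}, which~\cite{PSM} uses in a similar way for the non-relativistic limit. We recall its proof.

\begin{lemma}[Ziglin]
\label{lem:Z}
If rational functions $f_1,\dots,f_n$ are algebraically independent, then some $g_1,\dots,g_n\in\C[f_1,\dots,f_n]$ have algebraically independent leading terms.
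\end{lemma}

\begin{pf}
Choose independent $g_i$ that minimize the non-negative integer $\ord(\rmd g_1\wedge\dots\wedge\rmd g_n)-\sum\ord g_i$. If the $g_i^\circ$ are dependent, take a weight-homogeneous relation $Q(g^\circ)=0$ of least degree. Then $\partial_iQ(g^\circ)\neq0$ for some $i$, and replacing $g_i$ by $Q(g)$ lowers the integer.
\end{pf}

A dilation of $\vq$ multiplies $V$ and the Poisson bracket by constants, so we may assume $\gamma=1$. Choose linear coordinates $\vq=(x,y,\vz)$ with
\[
\vq\cdot\vq=2xy+\vz\cdot\vz,\qquad \vd=(1,0,\bm 0).
\]
Then $u^2=1+2p_xp_y+\vp_z\cdot\vp_z$, and we use $(x,y,\vz,p_y,\vp_z,u)$ as independent variables. At $\vd$ we have $V=0$ and $\rmd V=\rmd y$.

Put $B=\partial_{\vz}^2V(\vd)$. The Hessian preserves the flag $\C\vd\subset\vd^\perp\subset\C^n$ and acts on its successive quotients as $k-1$, $B$ and $k-1$. So the non-trivial eigenvalues are $k-1$ and the eigenvalues of $B$.

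Give the six variables the weights $(-2,2k-2,k-2,-k,0,0)$, multiplied by the sign of $k$. The Poisson bracket is then weight-homogeneous. In the Taylor expansion of $V=x^kV(1,y/x,\vz/x)$, a term of degree $a$ in $y$ and $b$ in $\vz$ has weight $|k|(2a+b-2)$. Hence
\[
H^\circ=u+V_0,\qquad V_0=x^{k-1}y+\tfrac12x^{k-2}\,\vz\cdot B\vz .
\]
Leading terms of commuting functions commute, so $H^\circ$ is integrable by Lemma~\ref{lem:Z}.

\subsection{Degrees one and two}

If $k=2$, then $(1,1,\bm0)$ is a non-isotropic Darboux point of $V_0$ with the same eigenvalues, and Section~\ref{sec:proof} applies.

Let $k=1$, and let $\lambda\neq0$ be an eigenvalue of $B$. The system $H^\circ$ has the solution $\vz=\vp_z=0$, $p_x=1$, $\dot u=-1/u$,
\[
p_y=\tfrac12(u^2-1),\quad y=-u,\quad x=-\tfrac16(u^3-3u-\rmi).
\]
Variations of $(\vz,\vp_z)$ along an eigenvector of $B$ satisfy $\dot\eta=\xi/u$ and $\dot\xi=-\lambda\eta/x$. With $u=\rmi s$, this becomes
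\begin{equation}
\label{eq:k1}
(s^3+3s+1)\eta''=6\lambda s\eta .
\end{equation}
At each root of the cubic the exponents are $0$ and $1$, and a holomorphic solution must vanish there. So the local monodromy is unipotent and non-trivial, and its fixed line consists of the holomorphic solutions. By Theorem~\ref{thm:MR}, suitable powers of these three matrices commute, so they have the same fixed line. Thus~\eqref{eq:k1} has a non-zero entire solution. As infinity is a regular singular point, it is a polynomial $\sum c_js^j$.

Let $N$ be its degree and take $c_N=1$. Then $N(N-1)=6\lambda$, so $N\geq2$, and
\begin{multline*}
[N(N-1)-j(j-1)]\,c_j\\
=3(j+2)(j+1)c_{j+2}+(j+3)(j+2)c_{j+3}.
\end{multline*}
By downward induction, $c_{N-1}=0$ and $c_j>0$ for $0\leq j\leq N-2$. Setting $s=0$ in~\eqref{eq:k1} gives $c_2=0$. Hence $N=3$ and $\lambda=1$.

\subsection{Other degrees}

Let $k\neq1,2$, and put $\kappa=k-1$ and $\nu=2k-1$. We derive a contradiction.

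\emph{Step 1: restriction to $\vz=\vp_z=0$.}
Give weight $1$ to $\vz,\vp_z$ and weight $0$ to the field $\mathbb L=\C(x,y,p_y,u)$. Lemma~\ref{lem:Z}, applied to the integrals of $H^\circ$, yields $n$ independent leading terms. They are annihilated by the weight-zero part $D$ of the Hamiltonian vector field, which acts on $\mathbb L$ as the vector field of $u+x^\kappa y$. They also commute for the leading part of the bracket, which is the canonical bracket in $(\vz,\vp_z)$. So at most $n-2$ of them are algebraically independent over $\mathbb L$.

Let $\mathbb K$ be the kernel of $D$ in $\mathbb L$. Functions annihilated by $D$ that are linearly dependent over $\mathbb L$ are already dependent over $\mathbb K$: apply $D$ to a shortest relation with one coefficient equal to $1$. Applying this to monomials, we see that at most $n-2$ of the leading terms are algebraically independent over $\mathbb K$. Therefore $\mathbb K$ contains a function $F$ independent of $E=u+x^\kappa y$.

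\emph{Step 2: a planar vector field.}
Let $\bar F$ be obtained from $F$ by the time reversal $p_y\mapsto-p_y$. Replacing $F$ by $F+\bar F$ or $F\bar F$, we may assume that $F$ is a rational function of $x$, $E$, $u$ and $w=p_y^2x^{-k}$. In these variables the vector field is proportional to $2wx\partial_x+X$, where
\[
X=[2\kappa(u-E)w+1-u^2]\,\partial_u-2w(kw+2u)\,\partial_w .
\]
So each term $x^NR$ of the Laurent expansion of $F$ in $x$ is a first integral, and some term is not a function of $E$ alone. For all but finitely many $E$ we obtain a non-constant $R\in\C(u,w)$ with
\begin{equation}
\label{eq:R}
XR=-2NwR .
\end{equation}

\emph{Step 3: expansion at infinity.}
Put $\tau=u/w$ and $\Delta=\tau(3\tau+2\nu)$. In the variables $(\tau,w)$,
\[
X=(w\Delta-2\kappa E+w^{-1})\,\partial_\tau-(4\tau+2k)w^2\partial_w .
\]
Expand
\[
R=w^mr(\tau)\exp\bigl(\phi_1(\tau)/w+\phi_2(\tau)/w^2+\cdots\bigr),
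\]
with rational $r$ and $\phi_j$. We may assume that $w^mr$ is not constant, since otherwise $N=0$ and we subtract this constant from $R$. Put $h=r'/r$ and
\[
L_j=\Delta\,\partial_\tau+j(4\tau+2k).
\]
The first three orders of~\eqref{eq:R} are
\begin{equation}
\label{eq:orders}
\begin{gathered}
\Delta h=m(4\tau+2k)-2N,\\
L_1\phi_1=2\kappa Eh,\qquad L_2\phi_2=2\kappa E\phi_1'-h .
\end{gathered}
\end{equation}

We claim the following for $j=1$, and also for $j=2$ if $k\neq-1$: if $\phi$ is rational and $\Delta L_j\phi$ is a polynomial of degree at most one, then $\phi$ is a constant multiple of $1/\Delta$.

Indeed, $\phi$ can have poles only at the zeros of $\Delta$. The operator $L_j$ preserves the order of such a pole unless this order is $jk/\nu$ at $\tau=0$, or $j(4/3-k/\nu)$ at $\tau=-2\nu/3$. We have $1/3\leq k/\nu\leq2/3$, with equality on the left only for $k=-1$. So both exceptional orders are less than $2$, and the poles are simple. If $\phi\sim c\tau^e$ at infinity, then $L_j\phi\sim(3e+4j)c\tau^{e+1}$, so $e\leq-2$. This proves the claim.

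A direct computation gives
\begin{equation}
\label{eq:L}
L_1\frac1\Delta=-\frac{2(\tau+\kappa)}\Delta,\qquad
L_2\frac1\Delta=\frac{2(\tau+1)}\Delta .
\end{equation}
For $E\neq0$, the claim and the first two equations in~\eqref{eq:orders} now yield
\begin{equation}
\label{eq:h}
h=\frac{4m(\tau+\kappa)}\Delta,\qquad \phi_1=-\frac{4m\kappa E}\Delta .
\end{equation}
Here $m\neq0$, because $w^mr$ is not constant.

\emph{Step 4: the case $k\neq-1$.}
By the third equation in~\eqref{eq:orders}, the function
\[
\frac{\tau+\kappa}\Delta+2\kappa^2E^2\Bigl(\frac1\Delta\Bigr)'
\]
belongs to $L_2\C(\tau)$. Using two different values of $E^2$, we see that $(\tau+\kappa)/\Delta$ belongs to it as well. The claim and~\eqref{eq:L} force $\kappa=1$, contrary to $k\neq2$.

\emph{Step 5: the case $k=-1$.}
Take $E\neq0,\pm1$. Now~\eqref{eq:h} reads $h=4m/(3\tau)$, so $r$ has a zero or a pole at $\tau=0$. Hence the curve of zeros or the curve of poles of $R$ has a branch $u=u(w)$, given by a Puiseux series, with $u=o(w)$ as $w\to\infty$. By~\eqref{eq:R} this curve is invariant under $X$, so
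\[
2w^2u'+4w(u-E)=4uwu'+1-u^2 .
\]
A term $w^e$ of $u-E$ contributes $(2e+4)w^{e+1}$ to the left side. Comparing leading terms gives $u=E+a/w+o(1/w)$ with $a=(1-E^2)/2$. The coefficient of $1/w$ is then $0$ on the left and $-6Ea\neq0$ on the right. This contradiction proves Proposition~\ref{prop:iso}.\hfill$\square$

\end{document}
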